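# Generic finite-time blowup for a nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $iu_t+\Delta u+\kappa|u|^\alpha u=0$ on $\mathbb R^N$ with $\Im\kappa<0$. For $\alpha<\frac2N$, every nontrivial $H^1$ solution is expected to blow up in finite time. We prove finite-time blowup for an open and dense set of initial values, in $H^1$ and in $L^2$, in every dimension. If $\Re\kappa$ is negative, zero or slightly positive, the result holds for all $\alpha<\frac4N$, and this range is optimal. For every other $\kappa$, it holds when $\alpha$ is small. The proof rests on blowup solutions that are stable under $L^2$ perturbations.

## 1. Introduction

This article deals with finite-time blowup for the nonlinear Schrödinger equation
$$
iu_t+\Delta u+\kappa|u|^\alpha u=0 \tag{1.1}
$$
on $\mathbb R^N$, in the amplifying case $\Im\kappa<0$. If $0<\alpha<\frac4N$, then the Cauchy problem is locally well posed in $L^2(\mathbb R^N)$. (See [19] and [3, Chapters 4 and 5].) Each $u_0\in L^2$ gives rise to a solution on a maximal interval $[0,T_{\max}(u_0))$. This solution belongs to the Strichartz spaces locally in time and depends continuously on $u_0$. If $T_{\max}<\infty$, then $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T_{\max}$. If $u_0\in H^1$, then $u$ remains in $H^1$ up to $T_{\max}$.

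Fujita's theorem [11] states that $u_t=\Delta u+u^{\alpha+1}$ has no global positive solution when $\alpha<\frac2N$. Cazenave, Correia, Dickstein and Weissler [4] found a counterpart for (1.1): in the same range, no nontrivial solution is global and bounded in $H^1$. Their argument allows blowup in infinite time, and they conjectured that the blowup time is always finite.

Solutions that blow up in finite time were later constructed by Cazenave, Martel and Zhao [7], by Kawakami and Machihara [13], and, for all $H^1$-subcritical powers and all $\Im\kappa<0$, by Cazenave, Han and Martel [5]. Kita [15] gave examples with small $L^2$ norm in dimension one. These solutions are built backward from the blowup time, and the constructions give no information on nearby initial values. Lower bounds for the lifespan of small solutions are proved in [18].

We show that finite-time blowup is the generic behavior.

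**Theorem 1.1.** *Let $N\ge1$, $\Im\kappa<0$ and $0<\alpha<\frac4N$. There exist $b_0=b_0(N,\alpha)>0$ and $\alpha_0=\alpha_0(N,\Re\kappa/\Im\kappa)>0$ with the following property. If either*
$$
\Re\kappa\le b_0|\Im\kappa| \tag{1.2}
$$
*or*
$$
\alpha\le\alpha_0, \tag{1.3}
$$
*then the set of initial values for which $T_{\max}<\infty$ contains an open dense subset of $H^1(\mathbb R^N)$, and an open dense subset of $L^2(\mathbb R^N)$.*

Thus the global solutions, if there are any nontrivial ones, form a nowhere dense set. No smallness, decay or symmetry is assumed. The restriction $\alpha<\frac4N$ is optimal: for $\frac4N\le\alpha<\frac4{N-2}$, all small $H^1$ initial values give global solutions, whatever $\kappa$ is. (See [3, Section 6.2].) In $H^1$, the threshold for generic blowup is therefore $\frac4N$ under (1.2), while the exponent $\frac2N$ concerns localized data.

Theorem 1.1 does not settle the full conjecture of [4]. It leaves open a nowhere dense set of initial values, as well as the values of $\Re\kappa>0$ and $\alpha$ for which neither (1.2) nor (1.3) holds.

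We deduce Theorem 1.1 from a strong stability property.

**Theorem 1.2.** *Under the assumptions of Theorem 1.1, there exist an $H^1$ solution $B$ of (1.1) that blows up at a finite time $T$, times $t_\nu\uparrow T$, and radii $\rho_\nu\to\infty$, such that $T_{\max}(f)<\infty$ for every $f\in L^2(\mathbb R^N)$ satisfying $\|f-B(t_\nu)\|_{L^2}<\rho_\nu$ for some $\nu$.*

Under (1.2), the solution $B$ is close to a solution of the ODE $iu_t+\kappa|u|^\alpha u=0$. We follow it by repeated rescaling, as Bricmont and Kupiainen [2] did for the heat equation. Stable blowup of this kind is known for the heat equation [17] and for the complex Ginzburg–Landau equation [16, 10, 9]. We borrow the amplitude-phase variables and the vanishing conditions from [9], and the refinement of an ODE ansatz from [5]. In contrast with the parabolic case, the perturbation never becomes smooth, and the nonlinearity is not smooth either. We therefore keep the perturbation in $L^2$. At each step its low frequencies are absorbed into the profile, its intermediate frequencies are controlled by a weight, and its high frequencies are controlled by local smoothing.

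Under (1.3) with $\Re\kappa>0$, the mechanism is different. As $\alpha\to0$, the equation in self-similar variables tends to a logarithmic equation, which has a stable Gaussian solution. Gaussian solutions of logarithmic Schrödinger equations go back to [1], and the monotonicity estimate we use is a variant of one in [6].

Theorem 1.1 is deduced from Theorem 1.2 in Section 2. Theorem 1.2 is proved in Section 3 under (1.2), and in Section 4 under (1.3).

## 2. Generic blowup

We write $\|\cdot\|$ for the $L^2(\mathbb R^N)$ norm, $D=-i\nabla$, and $C^k$ for the space of functions with bounded continuous derivatives up to order $k$. We fix a smooth radial function $0\le\chi\le1$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

After multiplying $u$ by $(\alpha|\Im\kappa|)^{1/\alpha}$, equation (1.1) becomes the case $h=1$ of
$$
u_t=ih\Delta u+F(u),\qquad F(u)=\gamma|u|^\alpha u,\qquad \gamma=\frac{1-ib}\alpha,\qquad b=\frac{\Re\kappa}{\Im\kappa}. \tag{2.1}
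$$
Condition (1.2) reads $b\ge-b_0$. If $u$ solves (2.1), then
$$
\tau^{1/\alpha}u(t_1+\tau t,\,x_1+\ell x) \tag{2.2}
$$
solves (2.1) with $h$ replaced by $h\tau\ell^{-2}$. In particular, it suffices to prove Theorem 1.2 for one value of $h$.

Given $0<\varsigma<\frac4N$ and a bounded interval $I$, let $Y_\varsigma=L^{\frac{4(\varsigma+2)}{N\varsigma}}(I,L^{\varsigma+2})$. This is an admissible Strichartz space, and Hölder's inequality gives
$$
\|\,|f|^\varsigma g\|_{Y_\varsigma'}\le|I|^{1-\frac{N\varsigma}4}\|f\|_{Y_\varsigma}^\varsigma\|g\|_{Y_\varsigma}. \tag{2.3}
$$
We also use two local smoothing estimates, for which we refer to [14, Section 2]. The first is
$$
\int_{\mathbb R}\|\langle x\rangle^{-1}|D|^{1/2}e^{it\Delta}f\|^2\,dt\le C\|f\|^2. \tag{2.4}
$$
The second states that, if $f(t,x)$ is supported in $|x|\le2R$, then
$$
\Big\|\nabla\int_0^te^{i(t-t')\Delta}f(t')\,dt'\Big\|_{L^2(\mathbb R\times\{|x|\le R\})}\le CR\,\|f\|_{L^2(\mathbb R\times\mathbb R^N)}. \tag{2.5}
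$$

*Proof of Theorem 1.1, assuming Theorem 1.2.* Let $\mathcal O$ be a nonempty open subset of $H^1$ or of $L^2$. We must find a nonempty open subset of $\mathcal O$ on which $T_{\max}<\infty$. We may suppose that some $u_0\in\mathcal O$ gives a global solution $u$, for otherwise there is nothing to prove.

The solution $R^{-2/\alpha}B(R^{-2}t,R^{-1}x)$ also satisfies the conclusion of Theorem 1.2. The $H^1$ norm of its initial value is $O(R^{\frac N2-\frac2\alpha})$, which tends to $0$ as $R\to\infty$. (Scaling is used in the same way for standing waves in [8].) We may therefore assume that $u_0+B_X(0)\in\mathcal O$ for every $X\in\mathbb R^N$, where $B_X(t,x)=B(t,x-X)$. Since $u$ is bounded in $L^2$ on $[0,T]$, we can fix $\nu$ such that $\|u(t_\nu)\|<\rho_\nu$.

Let $I=[0,t_\nu]$ and $e_X=F(u+B_X)-F(u)-F(B_X)$. We have $|e_X|\le C(|u|^\alpha|B_X|+|u||B_X|^\alpha)$. By (2.3) and the density of compactly supported functions in $Y_\alpha$, it follows that $e_X\to0$ in $Y_\alpha'$ as $|X|\to\infty$.

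Let $u_X$ be the solution with initial value $u_0+B_X(0)$, and set $z=u_X-u-B_X$. On a subinterval $[t',t'+\varepsilon]$ of $I$, Strichartz's estimates yield
$$
\|z\|_{L^\infty L^2\cap Y_\alpha}\le C\|z(t')\|+C\varepsilon^{1-\frac{N\alpha}4}(1+\|z\|_{Y_\alpha}^\alpha)\|z\|_{Y_\alpha}+C\|e_X\|_{Y'_\alpha},
$$
with $C$ independent of $X$. We fix $\varepsilon$ small and apply this estimate finitely many times. It shows that $u_X$ exists on $I$ for $|X|$ large, and that $\|z(t_\nu)\|\to0$. Hence, for some $X$,
$$
\|u_X(t_\nu)-B_X(t_\nu)\|<\rho_\nu .
$$
By continuous dependence, the same inequality holds for all initial values close to $u_X(0)$ in $L^2$. The corresponding solutions blow up in finite time, by Theorem 1.2 and translation invariance. $\square$

## 3. Flat blowup

In this section we assume $b\ge-1$ and set $p=1/\alpha$. Constants depend on $b$ only through an upper bound for $|b|$.

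Let $U=e^{i\theta}w^{-\gamma}$ with $w>0$ and $\theta$ real. Set $L=i\theta-\gamma\log w$ and $\mathcal D=\Delta L+\nabla L\cdot\nabla L$. Then $U$ solves (2.1) if and only if
$$
w_t=-1+h\alpha w\,\Im\mathcal D,\qquad\theta_t=h(\Re\mathcal D-b\,\Im\mathcal D). \tag{3.1}
$$
A direct calculation gives
$$
\alpha w\,\Im\mathcal D=b\Delta w-b(1+2p)\frac{|\nabla w|^2}w+\alpha w\Delta\theta-2\nabla w\cdot\nabla\theta \tag{3.2}
$$
and
$$
\Re\mathcal D=-p\frac{\Delta w}w+p(p+1)\frac{|\nabla w|^2}{w^2}-|\nabla\theta+pb\nabla\log w|^2. \tag{3.3}
$$

At a critical point of $w$, we set $W=\nabla^2w$ and define the *curvature* to be the symmetric matrix
$$
\mathcal K=hW+h^2\Xi,\qquad \Xi=\alpha wW\Delta\theta+\frac\alpha2w^2\nabla^2\Delta\theta-2w(W\nabla^2\theta+\nabla^2\theta\,W).
$$
It is invariant under (2.2). Its evolution is governed by the matrix polynomial
$$
\Pi(\mathcal K)=a_1b\,\mathcal K^2+a_2(\operatorname{tr}\mathcal K)\mathcal K^2+a_3\mathcal K^3,
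$$
where $a_1=2+4p$, $a_2=4+6p$ and $a_3=8(1+p)^2$.

**Lemma 3.1.** *Suppose that (3.1) holds, up to errors $O(h^4)$ in $C^4$, near a $C^1$ curve $x(t)$ of critical points of $w$. Suppose that, along this curve, $w$, $1/w$, $W$ and $W^{-1}$ are $O(1)$, while $\nabla^jw$ for $3\le j\le6$ and $\nabla^j\theta$ for $1\le j\le6$ are $O(h^{3/4})$. Then*
$$
\frac{d\mathcal K}{dt}=-\frac{\Pi(\mathcal K)}w+O\big(h^{5/2}(|b|+h)\big).
$$

*Proof.* Let $\eta=h^{3/4}$. By (3.2), $\nabla w_t=O(h\eta)$ on the curve, so that $x'(t)=O(h\eta)$. Differentiating (3.2) twice, we obtain
$$
\frac{dW}{dt}=-\frac{a_1bh}wW^2+h\big[\alpha W\Delta\theta+\alpha w\nabla^2\Delta\theta-2(W\nabla^2\theta+\nabla^2\theta\,W)\big]+O(|b|h\eta+h\eta^2).
$$
We next differentiate $h\Xi$. Since $w_t=-1+O(h)$, the derivatives of the explicit factors $w$ cancel the term $h[\cdots]$ above, up to $O(h^2\eta)$. The derivatives of the factors $W$ and the motion of $x(t)$ contribute $O(h^2\eta)$. It remains to evaluate $h\Xi$ with $\theta$ replaced by $\theta_t$.

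Center the coordinates at $x(t)$, and let $w$ now denote the critical value. Set $Q=\frac12x\cdot Wx$ and $T_j=\operatorname{tr}W^j$. By (3.1) and (3.3), the derivatives of $\theta_t/h$ of order at most four agree at the origin, up to $O(|b|+\eta)$, with those of
$$
\Theta=-\frac{pT_1}{w+Q}+p(p+1)\frac{|Wx|^2}{(w+Q)^2}.
$$
The quadratic and quartic parts of $\Theta$ are
$$
w^{-2}\big(pT_1Q+p(p+1)|Wx|^2\big)\quad\text{and}\quad-w^{-3}\big(pT_1Q^2+2p(p+1)Q|Wx|^2\big).
$$
Hence, at the origin,
$$
\begin{aligned}
w^2\nabla^2\Theta&=pT_1W+2p(p+1)W^2,\\
w^3\nabla^2\Delta\Theta&=-2pT_1^2W-4pT_1W^2-4p(p+1)(T_1W^2+T_2W+4W^3).
\end{aligned}
$$
We substitute these expressions in $\Xi$ and use $\alpha p=1$. The terms $T_1^2W$ and $T_2W$ cancel, and the result is $-(a_2T_1W^2+a_3W^3)/w$. The lemma follows, since $\mathcal K=hW+O(h^2\eta)$. $\square$

We now fix some parameters. Let $\alpha'=\min\{\alpha,1\}$, and choose $0<\delta\le\frac14$ such that $4(1-\delta)p>N$. Let $C_0\ge2(1+\alpha)|\gamma|$, fix an integer $n\ge C_0+1$, set $J=(2n+3)/\alpha'$, and fix an integer $k\ge10(J+2n+2)$. Given $K\ge1$ and $0<h<1$, we define
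$$
m_h(\xi)=\Big(\frac{K^2+|\xi|^2}{K^2+h^2|\xi|^2}\Big)^n,\qquad\|z\|_h=\|m_h(D)z\|.
$$
Note that $1\le m_h\le\min\{h^{-2n},\langle\xi\rangle^{2n}\}$.

We say that $f$ is *$h$-admissible* if $f=e^{i\theta}w^{-\gamma}+z$, where
$$
w=qe^g,\qquad q=1+\tfrac12x\cdot Wx,\qquad W>0,\qquad\operatorname{tr}W=N,
$$
the function $g$ and its derivatives of order at most two vanish at $0$, and
$$
\|\nabla g\|_{C^k}+\|\nabla\theta\|_{C^k}\le h^{3/4},\qquad w\ge q^{1-\delta},\qquad\|z\|_h\le h^J. \tag{3.4}
$$
We denote by $\mathcal K$ the curvature of $(w,\theta)$ at the origin.

**Proposition 3.2.** *There exist $\lambda\ge2$ and $K\ge1$ such that the following holds for all small $h$. Let $f$ be $h$-admissible with $\frac12I\le W\le2I$, and let $t_1=1-\lambda^{-2}$. Then the solution of (2.1) with $u(0)=f$ exists on $[0,t_1]$. Moreover, there exist $x_1$, $\tau$ and $\ell$, with*
$$
\lambda^2\tau=1+O(h^{4/5}),\qquad\lambda\ell=1+O(h^{4/5}),\qquad\tau^p\ell^{-N/2}\le\tfrac14,
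$$
*such that $f^+(x)=\tau^pu(t_1,x_1+\ell x)$ is $h^+$-admissible, where $h^+=h\tau\ell^{-2}$. Its remainder satisfies $\|z^+\|_{h^+}\le\frac12(h^+)^J$, and its curvature satisfies*
$$
\mathcal K^+=\mathcal K-2(\log\lambda)\,\Pi(\mathcal K)+O\big(h^{5/2}(|b|+h)\big). \tag{3.5}
$$

*Proof.* We choose $\lambda$, $K$ and an auxiliary constant $K'$ large, in this order, and then $h$ small. Unless otherwise stated, constants may depend on $\lambda,K,K'$. They never depend on $h$.

*Step 1. An approximate solution.* We convolve $g$ and $\theta$, at the scale $h^{1/10}$, with a real Schwartz function of integral one whose higher moments all vanish. This changes them by $O(h^{(k+1-j)/10})$ in $C^j$, for $j\le k$. From the regularized $g$ we subtract $\chi$ times its Taylor polynomial of order two at $0$. We call the resulting functions $g_0$ and $\theta_0$, and we set $w_0=qe^{g_0}$. Then
$$
\|\nabla g_0\|_{C^k}+\|\nabla\theta_0\|_{C^k}\le Ch^{3/4},\qquad w_0\ge(1-h)q^{1-\delta},
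$$
with $C$ independent of $\lambda$. By the choice of $k$ and $\delta$,
$$
\|f-e^{i\theta_0}w_0^{-\gamma}\|_h\le2h^J. \tag{3.6}
$$

Let $\mathcal C$ be the class of $h$-dependent families of functions on $[0,t_1]\times\mathbb R^N$ such that
$$
\|\nabla^j\phi\|_{L^\infty}\le C_jh^{-(j-k-1)_+/10}\quad\text{for all }j\ge0 .
$$
This class is stable under products and under composition with smooth functions, and $\nabla\mathcal C\subset h^{-1/10}\mathcal C$. We have $1/w_0\in\mathcal C$. The functions $\nabla\log w_0$ and $\nabla\theta_0$ belong to $h^{-1/10}\mathcal C$, and $1-t/w_0\ge\frac12\lambda^{-2}$.

We look for $w=w_0-t+w_0r_1$ and $\theta=\theta_0+r_2$. System (3.1) becomes $r_t=h\mathcal R(r)$, where
$$
\mathcal R(r)=\Big(\alpha\frac w{w_0}\Im\mathcal D,\ \Re\mathcal D-b\,\Im\mathcal D\Big).
$$
The expression $\mathcal R$ is quadratic in the first derivatives and linear in the second derivatives. Therefore, for $r$ and $r'$ in $h^{4/5}\mathcal C$, we have $\mathcal R(r)\in h^{-1/5}\mathcal C$, and $r-r'\in\varepsilon\,\mathcal C$ implies $\mathcal R(r)-\mathcal R(r')\in\varepsilon h^{-1/5}\mathcal C$. Each step of the iteration
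$$
r^{(0)}=0,\qquad r^{(j+1)}=h\int_0^t\mathcal R(r^{(j)})
$$
thus gains a factor $h^{4/5}$. After finitely many steps, we obtain $r\in h^{4/5}\mathcal C$ with $r(0)=0$ and $r_t-h\mathcal R(r)\in h^{J+2n+1}\mathcal C$.

The corresponding function $U=e^{i\theta}w^{-\gamma}$ satisfies
$$
w\ge\tfrac12(1-t),\qquad w\ge c\,q^{1-\delta},\qquad\|U_t-ih\Delta U-F(U)\|\le Ch^{J+2n+1}. \tag{3.7}
$$

*Step 2. Reduction to the linearized equation.* From now on, let $z=u-U$, and set
$$
\mathcal Vz=dF(U)z=\frac\gamma w\Big(\big(1+\tfrac\alpha2\big)z+\tfrac\alpha2\frac{U^2}{|U|^2}\bar z\Big).
$$
Since $U$ is bounded,
$$
|F(U+z)-F(U)-\mathcal Vz|\le C(|z|^{1+\alpha}+|z|^{1+\alpha'}).
$$
Let $y$ be the Duhamel integral of $F(U+z)-F(U)-\mathcal Vz$ for the group $e^{iht\Delta}$, and let $\mathcal Y=L^\infty L^2\cap Y_\alpha\cap Y_{\alpha'}$. In Strichartz's estimates for this group, each space $Y_\varsigma$ or $Y'_\varsigma$ costs at most a factor $h^{-1/2}$. Hence, as long as $\|z\|_{\mathcal Y}\le1$,
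$$
\|y\|_{\mathcal Y}\le Ch^{-1}\|z\|_{\mathcal Y}^{1+\alpha'}.
$$
The function $z-y$ solves the linearized equation, with a source term consisting of $\mathcal Vy$ and the error in (3.7). By (3.6), Gronwall's inequality and Strichartz's estimates,
$$
\|z\|_{\mathcal Y}\le Ch^{-1/2}(h^J+\|y\|_{\mathcal Y}).
$$
Since $J\alpha'=2n+3$, a continuity argument shows that $u$ exists on $[0,t_1]$, that $\|z\|_{\mathcal Y}\le Ch^{J-1/2}$, and that $\|y\|_{\mathcal Y}\le Ch^{J+2n+1}$.

Let $z_{\rm lin}$ solve $\partial_tz_{\rm lin}=ih\Delta z_{\rm lin}+\mathcal Vz_{\rm lin}$ with $z_{\rm lin}(0)=z(0)$. Using Gronwall's inequality once more, and $m_h\le h^{-2n}$, we obtain
$$
\|z(t_1)-z_{\rm lin}(t_1)\|_h\le Ch^{J+1}. \tag{3.8}
$$

*Step 3. The linearized equation.* We first claim that, for $a\in C^{4n}$,
$$
\|m_h(D)\,a\,m_h(D)^{-1}-a\|_{L^2\to L^2}\le CK^{-1}\|a\|_{C^{4n}}, \tag{3.9}
$$
with $C$ independent of $K$. Indeed, $m_h(D)=A_1^nA_2^{-n}$, where $A_1=1-K^{-2}\Delta$ and $A_2=1-h^2K^{-2}\Delta$. By Leibniz's formula, $A_1^naA_1^{-n}-a$ is $K^{-1}$ times a finite sum of operators $a'\,T(D)$, where $a'\in C^{2n}$ and $T$ is a bounded multiplier. The same formula and duality give $A_2^{-n}a'A_2^n=a'+O(h/K)$ for every $a'\in C^{2n}$. This proves (3.9).

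Let $Z=m_h(D)z_{\rm lin}$. The multiplier $m_h(D)$ commutes with complex conjugation, and the coefficients of $\mathcal V$ are bounded in $C^{4n}$. It follows from (3.9) that
$$
Z_t=ih\Delta Z+\mathcal VZ+O(C_\lambda K^{-1}\|Z\|),
$$
where $C_\lambda$ is independent of $K$. By (3.7), the norm of $\mathcal V(t)$ on $L^2$ is at most $C_0/(1-t)$. Thus $\|Z(t)\|\le2\lambda^{2C_0}\|Z(0)\|$ if $K$ is large. Consequently,
$$
Z(t_1)=e^{iht_1\Delta}Z(0)+\mathcal I+O(C_\lambda K^{-1}\|Z(0)\|),\qquad\mathcal I=\int_0^{t_1}e^{ih(t_1-t)\Delta}\mathcal VZ\,dt,
$$
and $\|\mathcal I\|\le4\lambda^{2C_0}\|Z(0)\|$. We also note that $\|\langle x\rangle\mathcal VZ\|\le C_\lambda\|Z(0)\|$, by (3.7). We now examine three ranges of frequencies.

For the high frequencies, the dual form of (2.4), after the change of time variable $t\mapsto ht$, gives
$$
\|1_{\{|D|\ge K/h\}}\mathcal I\|\le C_\lambda K^{-1/2}\|Z(0)\|.
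$$

For the intermediate frequencies, we use the weight. We have $m_h(\xi/\lambda)\le m_h(\xi)$ for all $\xi$, and
$$
m_h(\xi/\lambda)\le(4\lambda^{-2})^nm_h(\xi)\quad\text{for }K\lambda\le|\xi|\le K/h .
$$

For the low frequencies, we set
$$
z_{\rm lo}=m_h(D)^{-1}\chi\Big(\frac D{K\lambda}\Big)\mathcal I,\qquad\zeta=\chi\Big(\frac x{K'}\Big)z_{\rm lo}.
$$
The symbols $m_h(\xi)^{-1}\chi(\xi/K\lambda)e^{-ih(t_1-t)|\xi|^2}$ form a bounded subset of $C_c^\infty$. Hence $\|\langle x\rangle z_{\rm lo}\|_{H^j}\le C_{\lambda,K,j}\|Z(0)\|$ for every $j$. In particular,
$$
\|z_{\rm lo}-\zeta\|_{H^{2n}}\le \frac{C_{\lambda,K}}{K'}\|Z(0)\|,\qquad\|\zeta\|_{C^{k+1}}\le Ch^J .
$$

Collecting these estimates, we find that
$$
\|m_h(D/\lambda)(z_{\rm lin}(t_1)-\zeta)\|\le\Big(1+4^{n+1}\lambda^{2C_0-2n}+\frac{C_\lambda}{\sqrt K}+\frac{C_{\lambda,K}}{K'}\Big)\|Z(0)\|.
$$
The factor in parentheses is at most $2$ if $\lambda$, $K$ and $K'$ are large. Together with (3.6) and (3.8), this yields
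$$
\|m_h(D/\lambda)(u(t_1)-U(t_1)-\zeta)\|\le5h^J. \tag{3.10}
$$

*Step 4. The new profile.* On the support of $\zeta$, the function $1/U(t_1)$ is bounded in $C^{k+1}$. We can therefore write $U(t_1)+\zeta=e^{i\theta_1}w_1^{-\gamma}$, where $(\log w_1,\theta_1)$ differs from $(\log w,\theta)(t_1)$ by $O(h^J)$ in $C^{k+1}$. In particular,
$$
w_1=(w_0-t_1)e^{\tilde r},\qquad\|\tilde r\|_{C^{k+1}}+\|\theta_1-\theta_0\|_{C^{k+1}}\le Ch^{4/5}.
$$
By the implicit function theorem, $w_1$ has a critical point $x_1=O(h^{4/5})$. We set
$$
\tau=w_1(x_1),\qquad\ell^2=\frac{N\tau}{\Delta w_1(x_1)},\qquad w^+(x)=\frac{w_1(x_1+\ell x)}\tau,
$$
and $\theta^+(x)=\theta_1(x_1+\ell x)+pb\log\tau$. Then $\lambda^2\tau$ and $\lambda\ell$ are $1+O(h^{4/5})$. The matrix $W^+=\nabla^2w^+(0)$ has trace $N$ and equals $W+O(h^{4/5})$. We write $w^+=q^+e^{g^+}$, and we note that $g^+$ and its derivatives of order at most two vanish at $0$.

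We have $f^+=e^{i\theta^+}(w^+)^{-\gamma}+z^+$, where $z^+$ is the rescaled version of $u(t_1)-U(t_1)-\zeta$. For small $h$,
$$
m_{h^+}(\ell\xi)\le2m_h(\xi/\lambda),\qquad\tau^p\ell^{-N/2}\le2\lambda^{\frac N2-2p}.
$$
Since $\frac N2<2p$, we deduce from (3.10) that, if $\lambda$ is large, then $\tau^p\ell^{-N/2}\le\frac14$ and $\|z^+\|_{h^+}\le\frac12(h^+)^J$.

To estimate $g^+$, we define $G$ by $\lambda^2(w_0(x/\lambda)-t_1)=q(x)e^{G(x)}$. Since $\lambda^2q(x/\lambda)=q(x)+\lambda^2-1$, we have
$$
G(x)=g_0(x/\lambda)+\log(1+\psi(x)),\qquad\psi(x)=\frac{\lambda^2-1}{q(x)}\,\varphi(x/\lambda),\qquad\varphi=1-e^{-g_0}.
$$
In the rest of this paragraph, constants are independent of $\lambda$, and $\eta=h^{3/4}$. For $|x|\le1$ and $j\le k+1$, we have $|\nabla^j\varphi|\le C\eta|x|^{(3-j)_+}$. For $|x|\ge1$, the bound $e^{-g_0}\le2q^\delta$ gives $|\varphi|\le C\eta|x|^{3/2}$, and $|\nabla^j\varphi|\le C\eta|x|^{1/2}$ for $1\le j\le k+1$. Moreover, $|\nabla^j(1/q)|\le C\langle x\rangle^{-2-j}$. Applying Leibniz's formula separately for $|x|\le\lambda$ and $|x|\ge\lambda$, we obtain $|\psi|\le C\eta$ and $\|\nabla\psi\|_{C^k}\le C\eta/\lambda$. Thus $\|\nabla G\|_{C^k}\le C\eta/\lambda$.

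Next,
$$
g^+(x)=G(\lambda x_1+\lambda\ell x)+\tilde r(x_1+\ell x)+\log\frac{q(\lambda x_1+\lambda\ell x)}{\lambda^2\tau\,q^+(x)},
$$
and the last two terms are $O(h^{4/5})$ in $C^{k+1}$. It follows that
$$
\|\nabla g^+\|_{C^k}+\|\nabla\theta^+\|_{C^k}\le C\lambda^{-1}h^{3/4}+O(h^{4/5})\le(h^+)^{3/4},
$$
where $C$ is independent of $\lambda$.

We now check the lower bound in (3.4). If $|x|\le\lambda^2$, then $|g^+(x)|\le Ch^{3/4}|x|^2\le\delta\log q^+(x)$. If $|x|\ge\lambda^2$ and $x'=x_1+\ell x$, then $w_1(x')\ge\frac12q(x')^{1-\delta}$ and $q(x')\ge\frac12\lambda^{-2}q^+(x)$. Hence
$$
w^+(x)\ge\tfrac18\lambda^{2\delta}q^+(x)^{1-\delta}\ge q^+(x)^{1-\delta}
$$
if $\lambda$ is large. Thus $f^+$ is $h^+$-admissible.

Finally, $w(t)=w_0-t+O(h^{4/5})$ in $C^{k+1}$ on the unit ball. Therefore $w(t)$ has a $C^1$ curve of critical points $x(t)=O(h^{4/5})$ starting at $0$, and Lemma 3.1 applies along this curve. We have
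$$
\int_0^{t_1}\frac{dt}{w(t,x(t))}=2\log\lambda+O(h^{4/5}),
$$
and the curvature varies by $O(h^2)$ on $[0,t_1]$. The regularization of Step 1 and the addition of $\zeta$ change the curvature by $O(h^5)$, and the rescaling leaves it unchanged. Integrating the formula of Lemma 3.1, we obtain (3.5). $\square$

*Proof of Theorem 1.2 under (1.2).* We write $\mathcal K=\mu(I+E)$ with $\operatorname{tr}E=0$. Then $\mu=h(1+O(h))$ and $W=I+E+O(h)$. Set $c_0=2\log\lambda$ and
$$
P(\mu)=a_1b+(a_2N+a_3)\mu .
$$
Since $\Pi(\mathcal K)=\mu^2[P(\mu)I+(2P(\mu)+a_3\mu)E]+O(\mu^2(|b|+\mu)|E|^2)$, formula (3.5) gives
$$
\begin{aligned}
\mu^+&=\mu-c_0\mu^2P(\mu)+O\big(\mu^2(|b|+\mu)(|E|^2+\mu^{1/2})\big),\\
E^+&=E-c_0\mu\,(P(\mu)+a_3\mu)E+O\big(\mu(|b|+\mu)(|E|^2+\mu^{1/2})\big).
\end{aligned} \tag{3.11}
$$

Suppose first that $b\ge0$. Then $P(\mu)\ge c(|b|+\mu)$. If we choose $\varepsilon$ small, and then $h_0$ small, the set $\{\mu\le h_0,\ |E|\le\varepsilon\}$ is invariant under (3.11).

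Suppose next that $b<0$, and define $h_0$ by $P(h_0)=0$. Then $h_0$ is a fixed multiple of $|b|$, and $P(\mu)=(a_2N+a_3)(\mu-h_0)$. On the set $\{|\mu-h_0|\le\varepsilon h_0,\ |E|\le\varepsilon\}$, the main terms in (3.11) contract $(\mu-h_0)/h_0$ and $E$ by a factor $1-ch_0^2$, provided $\varepsilon$ is small. The errors in these two quantities are $O(h_0^2(\varepsilon^2+h_0^{1/2}))$. The set is therefore invariant if $\varepsilon$ is small and $|b|\le b_0$ with $b_0$ small.

In both cases, Proposition 3.2 can be applied indefinitely to every admissible function whose curvature lies in the invariant set. At each step the unit of time is multiplied by $\tau\le\frac12$, and the $L^2$ norm by $\tau^p\ell^{-N/2}\le\frac14$. Since the $L^2$ norms of the rescaled functions are bounded from below, the $L^2$ norm of the solution becomes infinite in finite time.

Let $B$ be the solution of (2.1) with $h=h_0$ and $B(0)=(1+\frac12|x|^2)^{-\gamma}\in H^1$. This initial value is admissible, with $\mathcal K=h_0I$. Let $t_\nu$ and $h_\nu$ be the time and the parameter reached after $\nu\ge1$ steps. Since $h^+/h=1+O(h^{4/5})$, we have $h_\nu^{J+2n}\ge2^{-\nu}h_0^{J+2n}$. Suppose that
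$$
\|f-B(t_\nu)\|<\rho_\nu:=2^{\nu-1}h_0^{J+2n}.
$$
After the $\nu$ rescalings, the norm $\|\cdot\|_{h_\nu}$ of $f-B(t_\nu)$ is at most $h_\nu^{-2n}4^{-\nu}\rho_\nu\le\frac12h_\nu^J$. The rescaled $f$ is thus $h_\nu$-admissible, with the same profile as the rescaled $B(t_\nu)$. Hence $T_{\max}(f)<\infty$. $\square$

**Remark 3.3.** By (3.11), $h_\nu$ is of order $\nu^{-1}$ if $b>0$, of order $\nu^{-1/2}$ if $b=0$, and of order one if $-b_0\le b<0$. At time $t=t_\nu$, the square of the width of the profile is therefore comparable to
$$
(T-t)|\log(T-t)|,\qquad(T-t)|\log(T-t)|^{1/2},\qquad T-t,
$$
respectively. The first two laws also occur for the Ginzburg–Landau equation, in the subcritical and critical cases [16, 10].

## 4. Small powers

It remains to treat $b<0$. We fix $\beta=-b>0$, set $\Gamma=1+i\beta$ and $\sigma=\beta/4$, and let $\alpha\to0$. Constants are independent of $\alpha$. We take $h=1$ in (2.1) and write
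$$
u(t,x)=e^{i\omega s}\tau^{-\gamma}v(s,y),\qquad\tau=1-t=e^{-s},\qquad y=x/\sqrt\tau,
$$
with $\omega\in\mathbb R$ to be chosen. The equation becomes
$$
v_s=Av-i\omega v+G_\alpha(v), \tag{4.1}
$$
where
$$
A=i\Delta-\tfrac12y\cdot\nabla,\qquad G_\alpha(v)=\Gamma v\log_\alpha|v|,\qquad\log_\alpha\rho=\frac{\rho^\alpha-1}\alpha .
$$
We have $\Re(Az,z)=\frac N4\|z\|^2$. Undoing the change of variables shows that $e^{sA}$ satisfies Strichartz's estimates on bounded intervals. We set $\varsigma=1/N$ and assume $\alpha\le\varsigma$.

When $\alpha=0$, so that $\log_\alpha=\log$, the function $Q_0=e^{-\sigma|y|^2}$ is a stationary solution of (4.1) with $\omega=\omega_0=-N\beta/2$. The linearized operator is
$$
\mathcal Lz=Az-i\omega_0z+\Gamma(-\sigma|y|^2z+\Re z).
$$
We have $\mathcal L(PQ_0)=(\mathcal MP)Q_0$, where
$$
\mathcal MP=i\Delta P-\big(\tfrac12+i\beta\big)y\cdot\nabla P+\Gamma\,\Re P .
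$$
Modulo terms of lower degree, $\mathcal M$ acts on the real and imaginary parts of a homogeneous polynomial of degree $d$ by the matrix
$$
M_d=\begin{pmatrix}1-\frac d2&d\beta\\(1-d)\beta&-\frac d2\end{pmatrix}.
$$
Its trace is $1-d$ and its determinant is $\frac14d(d-2)+d(d-1)\beta^2$. Hence the eigenvalues of $M_d$ have negative real parts for every $d\ge2$. The degrees $0$ and $1$ give the invariant space
$$
\mathcal N=\{(a+c\cdot y)Q_0;\ a\in\mathbb C,\ c\in\mathbb C^N\},
$$
which corresponds to the symmetries of the equation.

**Lemma 4.1.** *Let $I$ be a compact interval, and let $(z_j)$ be a bounded sequence in $C(I,L^2)$ with $\partial_sz_j=Az_j+f_j$. Suppose that, for every $R$, the sequence $1_{\{|y|\le R\}}f_j$ is the sum of a bounded sequence in $L^2(I\times\mathbb R^N)$ and a sequence tending to $0$ in $Y_\varsigma'$. Suppose also that*
$$
\lim_{R\to\infty}\limsup_{j\to\infty}\int_I\int_{|y|\ge R}|z_j|^2=0 .
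$$
*Then $(z_j)$ is relatively compact in $L^2(I\times\mathbb R^N)$.*

*Proof.* Returning to the variables $(t,x)$, we may replace $A$ by $i\Delta$. With $\chi_R=\chi(\cdot/R)$,
$$
(\partial_t-i\Delta)(\chi_Rz_j)=\chi_Rf_j+iz_j\Delta\chi_R-2i\operatorname{div}(z_j\nabla\chi_R).
$$
We apply Duhamel's formula. By (2.4), the contribution of the initial value and of the terms bounded in $L^2$ is bounded in $L^2(I,H^{1/2}_{\rm loc})$. Its time derivative is bounded in $L^2(I,H^{-2})$, so it is relatively compact in $L^2(I\times\{|x|\le R\})$ by the Aubin–Lions lemma. The contribution of the $Y'_\varsigma$ term tends to $0$. By (2.5), the contribution of the last term has norm at most $C\|z_j\|_{L^2(I\times\{|x|\ge R\})}$ on $I\times\{|x|\le R\}$. Letting $R\to\infty$, we see that $(z_j)$ is totally bounded. $\square$

**Lemma 4.2.** *The operator $\mathcal L$ generates a semigroup on the real Hilbert space $L^2(\mathbb R^N)$, and every distribution solution of $z_s=\mathcal Lz$ in $L^\infty L^2$ is given by this semigroup. There exists $S\ge1$ such that*
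$$
\operatorname{dist}(e^{s\mathcal L}z_0,\mathcal N)\le\tfrac1{16}\|z_0\|\quad\text{for all }s\ge S .
$$

*Proof.* Up to a bounded operator, $-\mathcal L$ is the Weyl quantization of a quadratic form with real part $\sigma|y|^2\ge0$. Such an operator, with its maximal domain, is maximal accretive and has the Schwartz space as a core [12, Section 4]. The same holds for its adjoint. This gives the semigroup and, by duality, the uniqueness statement.

We have $\Re(\mathcal Lz,z)\le C\|z\|^2-\sigma\|yz\|^2$. Thus Lemma 4.1 applies to any sequence of solutions with bounded initial values. A subsequence converges in $L^2((0,1)\times\mathbb R^N)$, hence in $L^2$ at some time $s<1$, and hence at time $1$. Therefore $e^{\mathcal L}$ is compact, and so is the operator it induces on $L^2/\mathcal N$.

By the properties of $M_d$, the powers of this induced operator tend to $0$ on the functions $PQ_0$, where $P$ is a polynomial. These functions are dense. The finite-rank Riesz projection associated with the spectrum in $\{|\mu|\ge1\}$ must vanish on them, so it is zero. The spectral radius is therefore less than one, and the result follows. $\square$

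We next correct the profile. Let $M=2N+2$ and $\varepsilon=\alpha^M$. The function $e^L$ is a stationary solution of (4.1) if
$$
i(\Delta L+\nabla L\cdot\nabla L)-\tfrac12y\cdot\nabla L-i\omega+\Gamma\,\frac{e^{\alpha\Re L}-1}\alpha=0 .
$$
We substitute $L=-\sigma|y|^2+\sum_{j=1}^M\alpha^jP_j$ and $\omega=\omega_0+\sum_{j=1}^M\alpha^j\omega_j$. At the order $\alpha^j$, we must make $\mathcal MP_j-i\omega_j$ equal to a known polynomial in $|y|^2$. This is possible with $P_j$ a polynomial in $|y|^2$ and $\omega_j$ real. Indeed, $M_d$ is invertible for $d\ge2$, and on constants $\mathcal M$ has range $\Gamma\mathbb R$.

We set $Q=\chi(y/|\log\alpha|)\,e^L$. On the support of $Q$, the sum $\sum\alpha^jP_j$ tends uniformly to $0$, and the errors due to the cutoff are smaller than any power of $\alpha$. Hence $|Q|\le2Q_0$, $Q\to Q_0$ in the Schwartz space, and
$$
\|AQ-i\omega Q+G_\alpha(Q)\|\le C\alpha\varepsilon . \tag{4.2}
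$$

**Proposition 4.3.** *Let $\alpha$ be sufficiently small, and let $v=Q+\varepsilon z$ solve (4.1) with $\|z(0)\|\le1$. Then $v$ exists on $I=[0,S+1]$ and $\sup_I\|z\|\le C$. Moreover, $\operatorname{dist}(z(s),\mathcal N)\le\frac18$ for some $s\in[S,S+1]$.*

*Proof.* By (4.2),
$$
z_s=Az-i\omega z+\mathcal G+e,\qquad\mathcal G=\frac{G_\alpha(Q+\varepsilon z)-G_\alpha(Q)}\varepsilon,\qquad\|e\|\le C\alpha .
$$
For $\zeta\neq0$,
$$
dG_\alpha(\zeta)z=\Gamma z\log_\alpha|\zeta|+\Gamma|\zeta|^{\alpha-2}\zeta\,\Re(\bar\zeta z).
$$
We integrate this formula along the segment from $Q$ to $Q+\varepsilon z$, and we set $\rho=|Q|+\varepsilon|z|$. This gives
$$
\Re(\bar z\mathcal G)\le(\log_\alpha\rho+|\Gamma|\rho^\alpha)|z|^2,\qquad|\mathcal G|\le\frac C\alpha\big(|z|+\varepsilon^\varsigma|z|^{1+\varsigma}\big).
$$
Since $\log_\alpha\le\log_\varsigma$, the first inequality implies
$$
\Re(\bar z\mathcal G)\le C|z|^2+C\varepsilon^\varsigma|z|^{2+\varsigma}.
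$$
The $L^2$ identity, Strichartz's estimates and (2.3) now show that, on any subinterval $[0,s']$ of $I$ where $v$ exists,
$$
\begin{aligned}
\|z\|_{L^\infty L^2}^2&\le C\big(1+\varepsilon^\varsigma\|z\|_{Y_\varsigma}^{2+\varsigma}\big),\\
\|z\|_{Y_\varsigma}&\le\frac C\alpha\big(1+\|z\|_{L^\infty L^2}+\varepsilon^\varsigma\|z\|_{Y_\varsigma}^{1+\varsigma}\big).
\end{aligned}
$$
Note that $\varepsilon^\varsigma=\alpha^{2+2\varsigma}$. A continuity argument shows that $v$ exists on $I$, and that
$$
\|z\|_{L^\infty L^2}\le C,\qquad\|z\|_{Y_\varsigma}\le\frac C\alpha,\qquad\varepsilon^\varsigma\big(\|z\|_{Y_\varsigma}^{1+\varsigma}+\|z\|_{Y_\varsigma}^{2+\varsigma}\big)\le C\alpha^\varsigma. \tag{4.3}
$$

Fix $R>0$. If $|y|\ge R$ and $\varepsilon|z|\le e^{-\sigma R^2}$, then $\rho\le3e^{-\sigma R^2}$. In this case $\log_\alpha\rho\le2-\sigma R^2$ for $\alpha$ small, depending on $R$. If instead $\varepsilon|z|>e^{-\sigma R^2}$, then $|z|^2\le C_R\,\varepsilon^\varsigma|z|^{2+\varsigma}$. Therefore,
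$$
\Re(\bar z\mathcal G)\le\big(C-\sigma R^21_{\{|y|\ge R\}}\big)|z|^2+C_R\,\varepsilon^\varsigma|z|^{2+\varsigma},
$$
with $C$ independent of $R$. The $L^2$ identity and (4.3) give
$$
\limsup_{\alpha\to0}\int_I\int_{|y|\ge R}|z|^2\le\frac C{R^2}. \tag{4.4}
$$

On the ball $|y|\le R$, we have $|Q|\ge c_R>0$. Where $\varepsilon|z|\le c_R/2$, we apply Taylor's formula. Elsewhere, we use the bound $|G_\alpha(\zeta)|\le C(1+|\zeta|^{1+\varsigma})$. We obtain
$$
\big|\mathcal G-\Gamma(-\sigma|y|^2z+\Re z)\big|\le o(1)|z|+C_R\,\varepsilon^\varsigma|z|^{1+\varsigma}\quad\text{for }|y|\le R. \tag{4.5}
$$
By (2.3) and (4.3), the last term tends to $0$ in $Y'_\varsigma$.

Suppose now that the last assertion of the proposition fails along a sequence $\alpha_j\to0$, with solutions $z_j$. By (4.3)–(4.5) and Lemma 4.1, we may assume that $z_j\to z$ in $L^2(I\times\mathbb R^N)$ and that $z_j(0)\rightharpoonup z_0$, where $\|z_0\|\le1$. By (4.5) and Lemma 4.2, $z(s)=e^{s\mathcal L}z_0$. Hence $\operatorname{dist}(z(s),\mathcal N)\le\frac1{16}$ on $[S,S+1]$. This contradicts the assumption that $\operatorname{dist}(z_j(s),\mathcal N)>\frac18$ on this interval. $\square$

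*Proof of Theorem 1.2 under (1.3).* By Section 3, we may assume $b<0$. Let $\|u(0)-Q\|\le\varepsilon$. By Proposition 4.3, there exist $s\in[S,S+1]$ and bounded parameters $a,c$ such that
$$
\|v(s)-Q-\varepsilon(a+c\cdot y)Q_0\|\le\varepsilon/8 .
$$
Define
$$
\mathcal Tf(y)=(1+\varepsilon a)\,e^{i\varepsilon\Im c\cdot y}\,f\Big(|1+\varepsilon a|^{\alpha/2}\Big(y-\frac{\varepsilon\,\Re c}{2\sigma}\Big)\Big).
$$
This is the action on initial values of a symmetry of (2.1), composed of a phase rotation, a Galilean transformation, a scaling and a translation. Since $Q\to Q_0$ in the Schwartz space,
$$
\mathcal TQ=Q+\varepsilon(a+c\cdot y)Q_0+o(\varepsilon)\quad\text{in }L^2 .
$$
Thus $f^+=\mathcal T^{-1}v(s)$ satisfies $\|f^+-Q\|\le\varepsilon/2$ if $\alpha$ is small.

The map $u(1-e^{-s})\mapsto f^+$ is also a symmetry of (2.1). It multiplies the unit of time by $e^{-s}(1+o(1))\le\frac12$, and it multiplies $L^2$ norms by at most $2e^{-s(\frac1\alpha-\frac N4)}\le\frac14$. We can therefore iterate. As in Section 3, it follows that every initial value within distance $\varepsilon$ of $Q$ gives a solution that blows up in finite time.

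Let $B$ be the solution with $B(0)=Q\in C_c^\infty(\mathbb R^N)$, and let $t_\nu$ be the time reached after $\nu\ge1$ steps. If $\|f-B(t_\nu)\|<\rho_\nu:=4^\nu\varepsilon/2$, then the $\nu$ symmetries send $f$ to a function within distance $\varepsilon$ of $Q$. Hence $T_{\max}(f)<\infty$. $\square$

**Remark 4.4.** The proof of Theorem 1.1 uses (1.2) and (1.3) only through Theorem 1.2. Generic blowup therefore holds for any other values of $\kappa$ and $\alpha<\frac4N$ for which one solution as in Theorem 1.2 can be found. When $b<0$ is not small, (3.11) shows that a small curvature increases, so the profiles of Section 3 cannot serve this purpose.
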